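\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A Short Derivation of the Effective Dynamics\\ of Magnetic Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the laws of motion found by Gustafson and Sigal for widely separated magnetic vortices, both for the Ginzburg-Landau gradient flow and for the Abelian Higgs model. One orthogonal splitting of the field serves for both equations, and in each case one differential inequality controls the error. The original statements need three corrections: a Lorentz force when Gauss's law fails, one power of a logarithm, and the gauge dependence of the norm. We prove the corrected theorems and show that each correction is necessary.
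\end{abstract}

\tableofcontents

\section{Introduction}

Magnetic vortices are the particle-like critical points of the Ginzburg-Landau energy
\[
  \E(\psi,A)=\frac12\int_{\R^2}\Big\{|\nabla_A\psi|^2+(\curl A)^2
  +\frac\lambda2(|\psi|^2-1)^2\Big\},\qquad \nabla_A=\nabla-iA .
\]
The fields $\psi:\R^2\to\C$ and $A:\R^2\to\R^2$ represent the order parameter and vector potential of a superconductor, or a Higgs field and a gauge field. The energy is unchanged by the gauge transformations $(\psi,A)\mapsto(e^{i\chi}\psi,A+\nabla\chi)$. Its $L^2$ gradient at $u=(\psi,A)$ is
\[
  \E'(u)=\big(-\Delta_A\psi+\lambda(|\psi|^2-1)\psi,\ \curl^2A-\im(\bar\psi\nabla_A\psi)\big).
\]
We study two evolutions. The first is the {\it superconductor model}
\begin{equation}\label{gf}
  \dot u=-\E'(u),
\end{equation}
and the second is the {\it Higgs model} in the temporal gauge,
\begin{equation}\label{mh}
  \ddot u=-\E'(u).
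\end{equation}

Let $\lambda>1/2$, so that vortices of degree one repel each other. Place $m$ of them at points $z=(z_1,\dots,z_m)$ so far apart that their interaction energy $W(z)$ is of order $\e\ll1$. Gustafson and Sigal \cite{gs2} showed that the solution stays close to a superposition of vortices. For (\ref{gf}) the centres obey $\gamma\dot z\approx-\nabla W(z)$ for all time. For (\ref{mh}) they obey $\gamma\ddot z\approx-\nabla W(z)$ for times of order $\e^{-1/2}\log(1/\e)$. Here $\gamma>0$ is an explicit constant. Our aim is a simpler proof of these two theorems.

The proof in \cite{gs2} for (\ref{mh}) projects symplectically onto a manifold parametrized by the centres, the gauge, and the momenta of both. It expands this projection to second order to find a cancellation. A second cancellation repairs a loss of regularity in the gauge momentum, and an iteration extends the time interval. We replace these steps by three observations.
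\begin{enumerate}
\item Only the field $u$ needs to be modulated, and $L^2$ orthogonality is enough. The energy then keeps the splitting alive for all time, for both equations.
\item The gauge momentum is determined by a conserved charge density. Subtracting it exactly removes the loss of regularity.
\item One identity, (\ref{master}) below, then gives both the law of motion and the energy estimate. Its only dangerous term is a time derivative, up to a small error. Gronwall's inequality finishes the proof.
\end{enumerate}
For (\ref{gf}) we compare the excess energy with its own dissipation, so no $H^2$ coercivity estimate is needed.

Read literally, the two theorems of \cite{gs2} are not correct. Section~\ref{sec:res} states the corrected versions and lists every difference, and Section~\ref{sec:ex} gives counterexamples to the literal ones. The leading-order laws above are unaffected for (\ref{gf}), and for solutions of (\ref{mh}) which satisfy Gauss's law.

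Some related rigorous results are collected in the following table.
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
 & Superconductor & Higgs\\ \hline
$\lambda$ at or near $1/2$ & Demoulini-Stuart \cite{ds}, & Stuart \cite{s},\\
 & Zhao \cite{z} & Geevechi-Jerrard \cite{gj}\\ \hline
One vortex & Gustafson \cite{g}, & Gustafson \cite{g},\\
 & Sigal-Strauss \cite{ss} & L\"uhrmann et al.\ \cite{l}\\ \hline
Widely separated & Gustafson-Sigal \cite{gs2}, & Gustafson-Sigal \cite{gs2}\\
vortices & Ting \cite{t} & \\ \hline
\end{tabular}
\end{center}
The papers \cite{ss,t} treat the gradient flow with an external potential. We know of no proof of the Higgs theorem other than that of \cite{gs2}.

Several ingredients below are borrowed. The picture of slow motion along a manifold of solitons is due to Manton \cite{m}. The orthogonal gauge and the gauge-fixed Hessian are due to Stuart \cite{s}. From \cite{gs2} we take the ansatz and its tangent vectors, the formula for the leading interaction, the localization argument for coercivity, and the use of repulsion and of an almost conserved reduced energy. We reprove everything that we use from that paper. Eliminating a cyclic momentum is Routh's classical device. Correcting an energy to exploit a slowly varying force is a normal form argument, used for kinks by Jendrej, Kowalczyk and Lawrie \cite{jkl}. Our treatment of (\ref{gf}) follows the energy-dissipation method of Otto and Reznikoff \cite{or}.

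Section~\ref{sec:pre} contains the definitions and the theorems, which are proved in Section~\ref{sec:proofs}. Three static lemmas used there are proved in Section~\ref{sec:key}. The appendices compare our statements with those of \cite{gs2}, and the proofs of the theorems do not depend on them.

\bigskip
\noindent{\bf Notation.}
Variations of $u$ are written $\xi=(\xi_\psi,\xi_A)$. The real $L^2$ inner product is $\lan\cdot,\cdot\ran$, a star denotes the adjoint for it, and $\|\cdot\|_p$ is the $L^p$ norm. The constants $c,C>0$, and those implicit in $\les$, $\asymp$ and $O(\cdot)$, depend only on $\lambda$ and $m$. The indices $a,a',b$ run over the $2m$ coordinates of $z$ and are summed when repeated. We put
\[
  \ell=\log(1/\e),\qquad w(r)=e^{-r}(1+r)^{-1/2}.
\]

\section{Ginzburg-Landau preliminaries and results}\label{sec:pre}

\subsection{Gauge symmetry and the vortex}

For a real function $\theta$, set
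\[
  G_u\theta=(i\theta\psi,\nabla\theta),\qquad
  G_u^*\xi=\im(\bar\psi\xi_\psi)-\dv\xi_A,\qquad
  J\xi=(i\xi_\psi,0).
\]
Thus $G_{u+\xi}\theta=G_u\theta+\theta J\xi$, and gauge invariance says that $G_u^*\E'(u)=0$. It follows that the {\it charge density}
\[
  \rho=G_u^*\dot u
\]
vanishes for (\ref{gf}). For (\ref{mh}) it is independent of time, since $\dot\rho=G_u^*\ddot u=0$. The condition $\rho=0$ is Gauss's law. As in \cite{gs2}, we do not impose it.

In polar coordinates $(r,\vartheta)$, the vortex of degree one is the critical point
\[
  u^{(1)}=(\psi^{(1)},A^{(1)})=(f(r)e^{i\vartheta},\,g(r)\nabla\vartheta)
\]
obtained by minimizing $\E$ among fields of this form. Its magnetic field $B=g'/r$ and current $I=f^2(1-g)\nabla\vartheta$ satisfy $\curl B=I$, that is, $B'=-|I|$. We use two published facts about it, for $\lambda>1/2$.

\medskip
\noindent{\bf (V1) Profile} (\cite{p,bc,jt}). The vortex is smooth, with $0<f,g<1$ and $f',g'>0$ for $r>0$. For some $\mu\in(1,3/2)$,
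\[
  1-f+f'\les e^{-\mu r},\qquad B\asymp w(r),\qquad |I|\asymp w(r)\ \text{ for } r\ge1 .
\]

\noindent{\bf (V2) Linear stability} (\cite[Theorem 1 and Section 5.5]{gs1}). At $u=u^{(1)}$, the operator $\E''(u)+G_uG_u^*$ annihilates the translation modes $(\nabla_{A,k}\psi,Be_k^\perp)$, $k=1,2$. On their orthogonal complement it is bounded below by a positive constant. Here $e_1^\perp=(0,1)$ and $e_2^\perp=(-1,0)$.

\medskip
Differentiating the profile equations extends (V1) to derivatives. All derivatives of $1-f^2$ are $O(e^{-\mu r})$. The functions $B$, $I$, $\nabla_A\psi$ and all their (covariant) derivatives are $O(w(r))$. Also $\nabla^kA^{(1)}=O((1+r)^{-1-k})$.

We take all degrees equal to $+1$. The map $(\psi,A)\mapsto(\bar\psi,-A)$ gives the case in which they all equal $-1$.

\subsection{Multi-vortex configurations}

A subscript $j$ denotes translation to $z_j$, so that $\psi_j=\psi^{(1)}(\cdot-z_j)$, $r_j=|x-z_j|$, $w_j=w(r_j)$, and so on. Let $R=R(z)=\min_{j\ne k}|z_j-z_k|$, with $R=\infty$ if $m=1$. Define
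\[
  \psi_z=\prod_j\psi_j,\qquad
  v=v_{z,\chi}=\Big(e^{i\chi}\psi_z,\ \sum_jA_j+\nabla\chi\Big),\qquad
  W(z)=\E(v)-m\E(u^{(1)}).
\]
Let $\bA_z=(A_1,\dots,A_m)$, a function with values in $\R^{2m}$ and components $\bA_a$. The pair $(z,\chi)$ is {\it admissible} if $\chi-z\cdot\bA_z\in H^2$. A path is $C^1$ if $(z,\chi-z\cdot\bA_z)$ is $C^1$ in $\R^{2m}\times H^2$.

For $a=(j,k)$, the approximate translation mode is
\begin{equation}\label{T}
  T_a=\p_{z_a}v+G_v\bA_a
  =-\Big(e^{i\chi}(\nabla_{A,k}\psi)_j\prod_{l\ne j}\psi_l,\ B_je_k^\perp\Big).
\end{equation}
We write $Tp=p_aT_a$ for $p\in\R^{2m}$, and
\[
  D=T^*T,\qquad K=G_v^*G_v=-\Delta+|\psi_z|^2,\qquad
  \gamma=\tfrac12\|\nabla_{A^{(1)}}\psi^{(1)}\|_2^2+\|B\|_2^2 .
\]
The matrix $D$ and the operator $K$ depend only on $z$. Let $\nabla_b=\p_{z_b}+\bA_bJ$ and $S_{ba}=\nabla_bT_a$. On products such as (\ref{T}), $\nabla_b$ acts by differentiating the factor belonging to one vortex covariantly. Hence $T_a$, $S_{ba}$ and $\nabla_{a'}S_{ba}$ are $O(\sum_jw_j)$. Along a path,
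\begin{equation}\label{dv}
  \dot v=T\dot z+G_v\omega,\qquad
  \dot T_a=\omega JT_a+\dot z_bS_{ba},\qquad
  \text{where }\ \omega=\dot\chi-\dot z\cdot\bA_z\in H^2 .
\end{equation}
In particular all admissible configurations lie in the affine space $X=v_{0,0}+H^1$, and $\nabla W=T^*\E'(v)$. We use the solution classes of \cite{gs2}: $u\in C^1([0,\infty);X)$ for (\ref{gf}), and $(u,\dot u)\in C^1([0,\infty);X\times L^2)$ for (\ref{mh}). For existence see \cite{ds,bm}.

Distances from $v_{z,\chi}$ are measured in the gauge covariant $H^1$ norm
\[
  \|\xi\|_\chi=\|(e^{-i\chi}\xi_\psi,\xi_A)\|_{H^1}.
\]
We drop the subscript when $\chi$ is understood, and write $\|\cdot\|_*$ for the dual norm. An estimate at a fixed time can then be checked with $\chi=0$, where $v$ and its derivatives are bounded uniformly in $z$.

Finally, for $\sigma=(z,\chi,p,\zeta)$ with $p\in\R^{2m}$ and $\zeta\in H^1$, define the velocity field $\phi_\sigma$ and the {\it Lorentz force} $F$ by
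\begin{equation}\label{F}
  \phi_\sigma=Tp+G_v\zeta,\qquad
  F_a=\frac12\int\zeta^2\,\p_{z_a}|\psi_z|^2+2\lan\zeta JT_a,Tp\ran .
\end{equation}

\subsection{Main results}\label{sec:res}

Fix $\lambda>1/2$ and $m\ge1$. In both theorems $(z_0,\chi_0)$ is admissible, $R_0=R(z_0)$, and $0<\e<\e_0$. The constants $\e_0$ and $C$ depend only on $\lambda$ and $m$.

\begin{thm}\label{thm:gf}
Let $u$ solve (\ref{gf}), with
\[
  e^{-R_0}/\sqrt{R_0}\le\e,\qquad \|u(0)-v_{z_0,\chi_0}\|_{\chi_0}\le\e\ell^{1/4}.
\]
Then there is a $C^1$ admissible path $(z,\chi)$ such that, for all $t\ge0$,
\begin{gather*}
  e^{-R}/\sqrt R\le C\e,\qquad \|u-v_{z,\chi}\|_\chi\le C\e\ell^{1/4},\\
  |D\dot z+\nabla W|+\|\omega\|_{H^2}\le C\e^2\ell^{1/2},\qquad
  |\gamma\dot z+\nabla W|\le C\e^2\ell .
\end{gather*}
\end{thm}

\begin{thm}\label{thm:mh}
Let $u$ solve (\ref{mh}), and suppose that $\sigma_0=(z_0,\chi_0,p_0,\zeta_0)$ satisfies
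\begin{gather*}
  e^{-R_0}/\sqrt{R_0}+|p_0|^2+\|\zeta_0\|_{H^1}^2\le\e,\\
  \|u(0)-v_{z_0,\chi_0}\|_{\chi_0}+\|\dot u(0)-\phi_{\sigma_0}\|_2\le\e\ell^{1/2}.
\end{gather*}
Put $\Lambda(t)=\min\{\e\ell^{1/2}e^{C\sqrt\e\,t},\sqrt\e\}$. Then there is a $C^1$ path $\sigma=(z,\chi,p,\zeta)$, with $(z,\chi)$ admissible and $\zeta=K^{-1}\rho$, such that for all $t\ge0$
\begin{gather}
  \|u-v_{z,\chi}\|_\chi+\|\dot u-\phi_\sigma\|_2\le C\Lambda,\label{mh1}\\
  |\dot z-p|+|\gamma\dot p+\nabla W-F|+\|\omega-\zeta\|_{H^1}\le C\sqrt\e\,\Lambda,\label{mh2}\\
  |F|+\|\dot\zeta\|_{H^2}\le C\sqrt\e\,\|\zeta\|_{H^1},\qquad
  \|\zeta\|_{H^1}\le C(\|\zeta_0\|_{H^1}+\e\ell^{1/2}).\label{mh3}
\end{gather}
\end{thm}

When the charge is small, this gives the estimates of \cite[Theorem 2]{gs2} on the full time interval claimed there.

\begin{cor}\label{cor}
There are $d_0,\tau>0$ with the following property for small $\e$. Let $\sqrt\e<\alpha\le1$, and let the hypotheses of Theorem~\ref{thm:mh} hold with their right sides multiplied by $d_0$. Assume that either $\rho=0$ or $\|\zeta_0\|_{H^1}\le\alpha\sqrt\e\,\ell^{1/2}$. Then for $0\le t\le\tau\e^{-1/2}\log(\alpha/\sqrt\e)$,
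\begin{gather*}
  \|u-v_{z,\chi}\|_\chi+\|\dot u-\phi_\sigma\|_2<\alpha\sqrt\e\,\ell^{1/2},\\
  |\dot z-p|+|\gamma\dot p+\nabla W|+\|\omega-\zeta\|_{H^1}+\|\dot\zeta\|_{H^2}<\alpha\e\ell^{1/2}.
\end{gather*}
\end{cor}

\noindent{\bf Proof:}
Apply Theorem~\ref{thm:mh} with $d_0\e$ in place of $\e$, and take $\tau=1/C$. For $\e\le d_0\le1$ we have $\Lambda\le2d_0\alpha\sqrt\e\,\ell^{1/2}$ on the stated interval. By (\ref{mh1})--(\ref{mh3}), each left side is $O(\sqrt{d_0})$ times the corresponding right side. Choose $d_0$ small. $\Box$

\medskip
In the same way, replacing $\e$ by $d_0\e$ in Theorem~\ref{thm:gf} gives the form used in \cite[Theorem 1]{gs2}, including $e^{-R}/\sqrt R<\e$, apart from the differences listed next.

\begin{rem}\label{rem}\rm
We compare with the arXiv version of \cite{gs2}. There are three substantive differences, each justified by an example in Section~\ref{sec:ex}.
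\begin{enumerate}
\item[(a)] The force $F$ is absent in \cite{gs2}. If $\zeta_0$ has the permitted size $\sqrt\e$, then $F$ can be as large as $\nabla W$, and the law without $F$ fails for every choice of path.
\item[(b)] For (\ref{gf}), the bound stated in \cite{gs2} is $|\gamma\dot z+\nabla W|\les\e^2\ell^{3/4}$. The sharp power of $\ell$ is $1$. With the matrix $D$ in place of $\gamma$, Theorem~\ref{thm:gf} improves the power to $1/2$.
\item[(c)] The constants in \cite{gs2} are independent of $\chi_0$. This is possible in the covariant $H^1$ norm but not in the ordinary one. Section~\ref{sec:ord} recovers the ordinary norm when $\nabla\chi_0$ is bounded and, for (\ref{mh}), $\|\rho\|_2\les\sqrt\e$. We do not know whether this condition on $\rho$ can be dropped there.
\end{enumerate}
We also fix two misprints. The hypothesis on $\zeta_0$ is printed with the $L^2$ norm, while the proof in \cite{gs2} uses the $H^1$ norm. And $\phi_\sigma$ must be compared with $\dot u$ rather than $-\dot u$ in order to get $\dot z\approx p$.
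\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Splitting}

Throughout, $R$ is large, $L=\E''(v)$ and $\delta_z=R^{-1/4}e^{-R}$. Note that $w(R)\le\delta_z$ and $\delta_z^2=o(w(R))$. Moreover
\begin{equation}\label{logs}
  w(R)\les\e\quad\text{implies}\quad\delta_z\les\e\ell^{1/4}\ \text{ and }\ R^{1/2}e^{-R}\les\e\ell .
\end{equation}
We call $\xi$ {\it normal} if $T^*\xi=0$ and $G_v^*\xi=0$. The following three lemmas are proved in Section~\ref{sec:key}.

\begin{lem}[approximate solution]\label{lem:app}
\[
  \|\E'(v)\|_2+\|LT_a\|_2+\|G_v^*T_a\|_2\les\delta_z,\qquad
  |D-\gamma|+|\lan S_{ba},T_{a'}\ran|\les R^{1/2}e^{-R}.
\]
\end{lem}

\begin{lem}[repulsion]\label{lem:W}
$W\asymp w(R)$, and $|\nabla W|+|\nabla^2W|\les w(R)$.
\end{lem}

\begin{lem}[coercivity]\label{lem:co}
If $\xi$ is normal, then $\lan L\xi,\xi\ran\ge c\|\xi\|^2$. The operator $K^{-1}:H^{s}\to H^{s+2}$ is bounded uniformly in $z$ for $s=0,-1,-2$.
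\end{lem}

Let $u=v+\xi$ with $\|\xi\|$ small. The density of $\E(v+\xi)$ is a quartic polynomial in $\xi$ and $\nabla\xi$ with bounded coefficients. Its cubic and quartic terms contain at most one derivative. Since $H^1\subset L^4$, we get $\|L\xi\|_*\les\|\xi\|$ and
\[
  \|\E'(u)-\E'(v)-L\xi\|_*\les\|\xi\|^2 .
\]
With Lemma~\ref{lem:app} and the symmetry of $L$, this gives
\begin{gather}
  \|\E'(u)\|_*\les\delta_z+\|\xi\|,\qquad |\E(u)-\E(v)|\les\delta_z^2+\|\xi\|^2,\label{up}\\
  |T^*\E'(u)-\nabla W|\les\delta_z^2+\|\xi\|^2 .\label{force}
\end{gather}
If $\xi$ is also normal, Lemma~\ref{lem:co} gives
\begin{equation}\label{low}
  c\|\xi\|^2\le\E(u)-\E(v)+C\delta_z^2,\qquad \|\xi\|\les\|\E'(u)\|_2+\delta_z .
\end{equation}
The second inequality comes from $\lan\E'(u)-\E'(v),\xi\ran\ge c\|\xi\|^2$.

\begin{prop}[splitting]\label{prop:split}
Under the hypotheses of either theorem, there is a $C^1$ admissible path on $[0,\infty)$ such that $\xi=u-v$ is normal and
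\begin{equation}\label{trap}
  w(R)+\|\xi\|^2\les\e,\qquad\text{and for (\ref{mh}) also}\quad\|\dot u\|_2^2\les\e .
\end{equation}
At $t=0$, both $\|\xi\|$ and the $L^2$ distance from $T_a$ to its value at $(z_0,\chi_0)$ are $\les\|u(0)-v_{z_0,\chi_0}\|_{\chi_0}$. For all $t$,
\begin{gather}
  |\dot z|+\|\omega\|_2+\|\dot v_\psi\|_2\les\|\dot u\|_*,\qquad
  |D\dot z-T^*\dot u|\les(\delta_z+\|\xi\|)\|\dot u\|_*,\label{mod1}\\
  K\omega=\rho-G_v^*T\dot z-\im\big(\bar\xi_\psi(\dot\psi+\dot v_\psi)\big).\label{mod2}
\end{gather}
\end{prop}

\noindent{\bf Proof:}
Suppose first that a fixed $u$ is close to some $v_{z,\chi}$. For $q=(s,\theta)\in\R^{2m}\times H^2$, let $v(q)$ have the admissible parameters $(z+s,\chi+s\cdot\bA_z+\theta)$. With $T$ taken at $v(q)$, put
\[
  \Psi(q,u)=\big(T^*(u-v(q)),\ G_{v(q)}^*(u-v(q))\big)\in\R^{2m}\times L^2 .
\]
The partial derivatives of $v(q)$ are $T_a+G_{v(q)}(\bA_z-\bA_{z+s})_a$ and $G_{v(q)}$. Now $H^2$ is an algebra which multiplies $H^1$, the function $A^{(1)}$ is bounded, and all its derivatives lie in $H^2$. So $v(q)-v(0)$, $T_a$ and $\Psi$ are $C^2$ near $(0,v(0))$, with bounds in the norm $\|\cdot\|_\chi$ which are independent of $(z,\chi)$. At that point $\Psi=0$ and
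\[
  -\p_q\Psi=\begin{pmatrix}D&T^*G_v\\ G_v^*T&K\end{pmatrix}.
\]
This operator has a uniformly bounded inverse, by Lemmas~\ref{lem:app} and~\ref{lem:co}. The implicit function theorem applies on a ball of fixed radius. It gives a locally unique zero $q(u)$ of $\Psi$, which is $C^1$ in $u$ and has size $O(\|u-v_{z,\chi}\|_\chi)$. This starts the path and proves the claims at $t=0$.

As long as the splitting exists with $\|\xi\|$ small and $R$ large, (\ref{up}), (\ref{low}) and Lemma~\ref{lem:W} give
\begin{equation}\label{excess}
  \E(u)-m\E(u^{(1)})\asymp w(R)+\|\xi\|^2 .
\end{equation}
The energy $\E(u)$ decreases under (\ref{gf}), and $\cH=\E(u)+\frac12\|\dot u\|_2^2$ is conserved under (\ref{mh}). Initially each exceeds $m\E(u^{(1)})$ by $O(\e)$. This proves (\ref{trap}), so $\|\xi\|$ remains small and $R$ remains large.

On a bounded time interval, $u$ is uniformly continuous in $H^1$. The norms $\|\cdot\|_{\chi(t)}$ are uniformly equivalent to the $H^1$ norm there, because $\nabla\chi=A-\xi_A-\sum_jA_j$ is bounded in $L^4+L^\infty$. So the construction can be restarted with a time step bounded below, and the path is global.

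Finally, differentiate $T^*\xi=0$ and $G_v^*\xi=0$, using (\ref{dv}):
\[
  D\dot z+T^*G_v\omega=T^*\dot u+\dot T^*\xi,\qquad
  K\omega+G_v^*T\dot z=G_v^*\dot u-\im(\bar\xi_\psi\dot v_\psi).
\]
The second equation is (\ref{mod2}), since $G_v^*\dot u=\rho-\im(\bar\xi_\psi\dot\psi)$. Let $n=|\dot z|+\|\omega\|_2$. Then $\|\dot T_a\|_2+\|\dot v_\psi\|_2\les n$, and $|T^*\dot u|+\|G_v^*\dot u\|_{H^{-2}}\les\|\dot u\|_*$. We also have
\begin{equation}\label{prod}
  \|\bar\xi_\psi\varphi\|_{H^{-1}}\les\|\bar\xi_\psi\varphi\|_{4/3}\les\|\xi\|\,\|\varphi\|_2 .
\end{equation}
Inverting $D$ and $K$ gives $n\les\|\dot u\|_*+(\delta_z+\|\xi\|)n$. The last term can be absorbed, and (\ref{mod1}) follows. $\Box$

\subsection{Effective dynamics: Higgs model}

We prove Theorem~\ref{thm:mh}. Write $\kappa=\sqrt\e$, and take $(z,\chi)$ from Proposition~\ref{prop:split}.

\subsubsection{The momenta}

Since $\|G_u\theta\|_2\les\|\theta\|_{H^1}$, (\ref{trap}) gives $\|\rho\|_{H^{-1}}\les\kappa$. Recall that $\rho$ is constant in time. Define
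\[
  \zeta=K^{-1}\rho,\qquad U(z)=\tfrac12\lan\rho,K^{-1}\rho\ran .
\]
Then $\|\zeta\|_{H^1}\les\kappa$, and $|\dot z|\les\kappa$ by (\ref{mod1}). Differentiating $K^{-1}$ gives $\dot\zeta=-K^{-1}(\zeta\,\p_t|\psi_z|^2)$ and
\begin{equation}\label{zeta}
  \|\dot\zeta\|_{H^2}\les\kappa\|\zeta\|_2\les\kappa^2,\qquad
  \p_{z_a}U=-\frac12\int\zeta^2\,\p_{z_a}|\psi_z|^2=O(\kappa^2).
\end{equation}
Subtract the gauge motion from the velocity, and split the rest orthogonally:
\[
  y=\dot u-G_u\zeta=Tp+\eta,\qquad T^*\eta=0 .
\]
This defines $p$ and $\eta$, and $|p|+\|\eta\|_2\les\kappa$. The quantity to be estimated is
\[
  N=\|\xi\|+\|\eta\|_2+\e\ell^{1/2}.
\]
We know already that $\kappa^2\le N\les\kappa$. By (\ref{logs}) and Lemma~\ref{lem:app}, we also have $\delta_z\les N$ and $\|G_u^*T_a\|_2\les N$.

In particular $T^*\dot u=Dp+O(\kappa N)$. Therefore (\ref{mod1}), (\ref{mod2}) and (\ref{prod}) give
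\begin{equation}\label{vel}
  |\dot z-p|+\|\omega-\zeta\|_{H^1}\les\kappa N .
\end{equation}
Since $\dot\xi=\eta+T(p-\dot z)+G_v(\zeta-\omega)+\zeta J\xi$ and $\dot u-\phi_\sigma=\eta+\zeta J\xi$, it follows that
\begin{equation}\label{xidot}
  \|\dot\xi-\eta\|_2\les\kappa N,\qquad\|\dot u-\phi_\sigma\|_2\les N .
\end{equation}

\subsubsection{The law of motion}

From (\ref{mh}) and $\dot u=y+G_u\zeta$ we get
\[
  \dot y=-\E'(u)-G_u\dot\zeta-\zeta Jy+(\zeta^2\psi,0).
\]
Differentiate $(Dp)_a=\lan T_a,y\ran$, using (\ref{dv}) and $J^*=-J$:
\begin{align*}
  \frac{d}{dt}(Dp)_a={}&-\lan T_a,\E'(u)\ran+\lan T_a,(\zeta^2\psi,0)\ran-\lan G_u^*T_a,\dot\zeta\ran\\
  &+\lan(\omega+\zeta)JT_a+\dot z_bS_{ba},\,y\ran .
\end{align*}
The first term is $-\p_{z_a}W+O(N^2)$, by (\ref{force}). The second is $-\p_{z_a}U+O(\kappa^2N)$, as we see by replacing $\psi$ with $v_\psi$ and using (\ref{zeta}). The third is $O(\kappa^2N)$. In the last, (\ref{vel}) lets us replace $(\dot z,\omega)$ with $(p,\zeta)$ at a cost of $O(\kappa^2N)$. Since $\kappa^2\le N$,
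\[
  \frac{d}{dt}(Dp)_a=-\p_{z_a}(W+U)+\lan Y_a,Tp+\eta\ran+O(N^2),\qquad
  Y_a=2\zeta JT_a+p_bS_{ba}.
\]
The right side is $O(\kappa^2)$. By Lemma~\ref{lem:app} and (\ref{logs}), $D-\gamma$ and $\lan S_{ba},T_{a'}\ran$ are $O(\e\ell)$, and hence $\dot D=O(\kappa\e\ell)$. So $|\dot p|\les\kappa^2$. We may now replace the left side with $\gamma\dot p_a$ and discard $\lan p_bS_{ba},Tp\ran$, each at a cost of $O(\e^2\ell)=O(N^2)$. With $F$ as in (\ref{F}), the result is
\begin{equation}\label{master}
  \gamma\dot p_a=-\p_{z_a}W+F_a+\lan Y_a,\eta\ran+O(N^2).
\end{equation}
Since $\|Y_a\|_2\les\kappa$, (\ref{vel}), (\ref{xidot}) and (\ref{master}) reduce (\ref{mh1}) and (\ref{mh2}) to the bound $N\les\Lambda$.

\subsubsection{The energy estimate}

Let $h=W+U+\frac\gamma2|p|^2$ and $Y=p_aY_a$. The antisymmetry of $J$ gives $p\cdot F=-p\cdot\nabla U$. So by (\ref{master}) and (\ref{vel}),
\[
  \dot h=(\dot z-p)\cdot\nabla(W+U)+\lan Y,\eta\ran+O(\kappa N^2)=\lan Y,\eta\ran+O(\kappa N^2).
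\]
The term $\lan Y,\eta\ran$ is too large to be estimated directly, but $Y$ varies slowly. Indeed, $Y$ is quadratic in $(p,\zeta)$, and
\[
  |\dot p|+\|\dot\zeta\|_{H^1}\les\kappa^2,\qquad|\dot z|+\|\omega\|_{H^1}\les\kappa .
\]
Hence $\|Y\|_2\les\kappa^2$ and $\|\dot Y\|_2\les\kappa^3$, where the product $\omega\zeta$ is estimated by $H^1\subset L^4$. By (\ref{xidot}), $\frac{d}{dt}\lan Y,\xi\ran=\lan Y,\eta\ran+O(\kappa^3N)$. Thus
\begin{equation}\label{hdot}
  \frac{d}{dt}\big(h-\lan Y,\xi\ran\big)=O(\kappa N^2).
\end{equation}

Next we compare $h$ with the conserved energy $\cH$. We have $\lan\dot u,G_u\zeta\ran=\lan\rho,\zeta\ran=2U$ and $\|G_u\zeta\|_2^2=2U+O(\kappa^2\|\xi\|)$. Therefore
\[
  \tfrac12\|\dot u\|_2^2=\tfrac12\|y\|_2^2+U+O(\e\|\xi\|),\qquad
  \|y\|_2^2=\gamma|p|^2+\|\eta\|_2^2+O(\e^2\ell).
\]
It follows that
\[
  \cH-m\E(u^{(1)})-h+\lan Y,\xi\ran=\tfrac12\|\eta\|_2^2+\E(u)-\E(v)+O(\e\|\xi\|+\e^2\ell).
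\]
Let $\cF$ be the left side plus $C_1\e^2\ell$. If the constant $C_1$ is large, (\ref{up}) and (\ref{low}) give $\cF\asymp N^2$. Then (\ref{hdot}) says that $\dot\cF\les\kappa\cF$, and so
\begin{equation}\label{gron}
  N(t)\les N(0)e^{C\kappa t}.
\end{equation}

\subsubsection{The initial values}

Put $\beta=\e\ell^{1/2}$. At $t=0$, Proposition~\ref{prop:split} and the hypotheses give $\|\xi\|\les\beta$ and
\[
  \dot u=Tp_0+G_u\zeta_0+O_{L^2}(\beta).
\]
Applying $G_u^*$ yields $\rho=K\zeta_0+O_{H^{-1}}(\beta)$. Hence $\|\zeta(0)-\zeta_0\|_{H^1}\les\beta$. Then $y=Tp_0+O_{L^2}(\beta)$, so $\|\eta(0)\|_2\les\beta$ and $N(0)\les\beta$. Together with (\ref{gron}) and $N\les\kappa$, this proves $N\les\Lambda$.

Finally, $\|\zeta(t)\|_{H^1}\les\|\rho\|_{H^{-1}}\les\|\zeta_0\|_{H^1}+\beta$. With (\ref{F}) and (\ref{zeta}) this gives (\ref{mh3}), and Theorem~\ref{thm:mh} is proved. $\Box$

\subsection{Effective dynamics: superconductor model}

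We prove Theorem~\ref{thm:gf}. Take the path of Proposition~\ref{prop:split}, and put $\delta=\e\ell^{1/4}$, so that $\delta_z\les\delta$. Let $\cF=\E(u)-\E(v)$. Since $|\dot z|\les\|\dot u\|_2$ and $|\nabla W|\les\delta_z$,
\[
  \dot\cF=-\|\dot u\|_2^2-\dot z\cdot\nabla W\le-\tfrac12\|\dot u\|_2^2+C\delta_z^2 .
\]
By (\ref{up}) and (\ref{low}), $\cF\les\|\dot u\|_2^2+\delta_z^2$. So $\dot\cF+c\cF+\frac14\|\dot u\|_2^2\le C\delta_z^2$ for some $c\in(0,1]$. Integrating, and using (\ref{low}) again, we get
\begin{equation}\label{diss}
\begin{split}
  \|\xi(t)\|^2+\int_0^te^{-c(t-s)}\|\dot u\|_2^2\,ds
  &\les e^{-ct}\delta^2+\delta_{z(t)}^2+\int_0^te^{-c(t-s)}\delta_{z(s)}^2\,ds\\
  &\les\delta^2 .
\end{split}
\end{equation}
Now (\ref{up}) gives $\|\dot u\|_*\les\delta$, and then (\ref{mod1}) and (\ref{force}) give $|D\dot z+\nabla W|\les\delta^2$. In particular $|\dot z|\les\e$. As $|D-\gamma|\les\e\ell$, we also get $|\gamma\dot z+\nabla W|\les\e^2\ell$.

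It remains to bound $\omega$. In the gauge $\chi=0$, the first component of $\E'(v+\xi)=-\dot u$ has the form
\[
  (1-\Delta)\xi_\psi=-\dot\psi-\E'(v)_\psi+O_{L^2+L^{3/2}}(\|\xi\|).
\]
The $L^{3/2}$ part consists of products of $\xi$ with $\nabla\xi$. The kernel of $(1-\Delta)^{-1}$ lies in $L^2\cap L^3$, so (\ref{low}) gives $\|\xi_\psi\|_\infty\les\|\dot u\|_2+\delta_z$. Since $\rho=0$, (\ref{mod1}) and (\ref{mod2}) yield
\[
  \|\omega\|_{H^2}\les\|\dot u\|_2^2+\delta_z^2 .
\]
The right side is small on average, so we average the gauge. Put
\[
  \theta(t)=\int_0^te^{-(t-s)}\omega(s)\,ds .
\]
By (\ref{diss}), $\|\theta\|_{H^2}\les\delta^2$. Replace $\chi$ with $\chi-\theta$. This moves $v$ by $O(\delta^2)$, changes the norm by a bounded factor, and replaces $\omega$ with $\omega-\dot\theta=\theta$. The new path has all the required properties. $\Box$

\section{Key properties}\label{sec:key}

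In this section we may take $\chi=0$.

\subsection{Approximate solution property}

{\bf Proof of Lemma~\ref{lem:app}:}
Each vortex solves the static equations, so the product rule gives
\begin{align*}
  \E'(v)_\psi&=-\sum_{j\ne k}(\nabla_A\psi)_j\cdot(\nabla_A\psi)_k\prod_{l\ne j,k}\psi_l
  +\lambda\psi_z\Big[\prod_lf_l^2-1-\sum_l(f_l^2-1)\Big],\\
  \E'(v)_A&=\sum_j\Big(1-\prod_{l\ne j}f_l^2\Big)I_j,\qquad
  G_v^*T_{(j,k)}=\Big(1-\prod_{l\ne j}f_l^2\Big)I_j\cdot e_k .
\end{align*}
Expand these in powers of the functions $1-f_l^2$. Every term then contains decaying factors from two different vortices, and so is $O(\sum_{j\ne k}w_jw_k)$. The same holds after applying $\nabla_a$. Differentiating $\E'(v)$ in the direction $T_a$ shows that $LT_a=\nabla_a\E'(v)$, so this term is covered too.

The integrands of $D_{ab}$ and $\lan S_{ba},T_{a'}\ran$ are also $O(\sum_{j\ne k}w_jw_k)$, apart from the corresponding integrands for a single vortex. For a single vortex, $D=\gamma$ by rotational symmetry. Also $\lan S_{ba},T_{a'}\ran=0$, because $T$ is even and $S$ is odd about the centre.

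It remains to integrate. For two centres at distance $d\ge R$, use elliptic coordinates $r_{1,2}=\frac d2(\cosh s\pm\cos t)$, in which $dx=r_1r_2\,ds\,dt$. Then
\begin{align*}
  \int w_1^2w_2^2&\le2\pi\int_0^\infty e^{-2d\cosh s}\,ds\les d^{-1/2}e^{-2d},\\
  \int w_1w_2&\le\pi d\int_0^\infty e^{-d\cosh s}\cosh s\,ds\les d^{1/2}e^{-d}.
\end{align*}
These are the two bounds required. $\Box$

\subsection{Interaction energy}

{\bf Proof of Lemma~\ref{lem:W}:}
For the configuration $v$,
\[
  |\nabla_A\psi|^2=\sum_j|(\nabla_A\psi)_j|^2\prod_{l\ne j}f_l^2
  +\sum_{j\ne k}(I_j\cdot I_k+f_j\nabla f_j\cdot f_k\nabla f_k)\prod_{l\ne j,k}f_l^2 .
\]
Hence its energy density, minus those of the separate vortices, is
\[
  \sum_{j<k}(I_j\cdot I_k+B_jB_k)+O\Big(\sum_{j\ne k}e^{-\mu(r_j+r_k)}\Big).
\]
For the terms $(1-f_l^2)I_j\cdot I_k$ we have used that $r_j+r_k+r_l$ is at least $3/2$ times the smallest sum of two of these numbers. The $z$-derivatives of the remainder obey the same bound. Integrating, and using $I=\curl B$, we find
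\begin{equation}\label{pair}
  W=\sum_{j<k}\Phi(|z_j-z_k|)+O(R^2e^{-\mu R}),\qquad\Phi=B*\nu,\quad\nu=(1-\Delta)B,
\end{equation}
and this expansion may be differentiated. The profile equation gives
\[
  0<\nu=\frac{(1-f^2)g'+2ff'(1-g)}{r}\les e^{-\mu r}\qquad(r>0).
\]
Now $w(|x-x'|)\le w(|x|)e^{|x'|}(1+|x'|)^{1/2}$ and $\mu>1$. So $\Phi$ and its derivatives are $O(w)$. Restricting the convolution to the unit disc gives $\Phi\ge cw$. Since $R^2e^{-\mu R}=o(w(R))$, the lemma follows. $\Box$

\subsection{Coercivity of the Hessian}

{\bf Proof of Lemma~\ref{lem:co}:}
For $v=(\psi,A)$ let $Q_v(\xi)=\lan L\xi,\xi\ran+\|G_v^*\xi\|_2^2$. Expanding the energy and integrating by parts gives
\begin{align*}
  Q_v(\xi)=\int\Big\{&|\nabla_A\xi_\psi|^2+|\nabla\xi_A|^2+|\psi|^2|\xi_A|^2
  +4\xi_A\cdot\im(\overline{\nabla_A\psi}\,\xi_\psi)\\
  &+2\lambda(\re\bar\psi\xi_\psi)^2+(\im\bar\psi\xi_\psi)^2+\lambda(|\psi|^2-1)|\xi_\psi|^2\Big\}.
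\end{align*}
In particular
\begin{equation}\label{gar}
  Q_v(\xi)\ge\tfrac12\|\xi\|^2-C\|\xi\|_2^2 .
\end{equation}
Choose a smooth $\varphi\ge0$ which vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Put $\varphi_j=\prod_{l\ne j}\varphi(r_l/R)$ and $\Theta_j=\varphi_j/(\sum_l\varphi_l^2)^{1/2}$. At every point some $\varphi_j$ equals $1$. Hence $\sum_j\Theta_j^2=1$ and $|\nabla\Theta_j|\les1/R$, and $\Theta_j=1$ where $r_j\le R/4$. The IMS localization identity reads
\[
  Q_v(\xi)=\sum_jQ_v(\Theta_j\xi)-\sum_j\big\||\nabla\Theta_j|\,\xi\big\|_2^2 .
\]
On the support of $\Theta_j$ we have $r_l\ge R/4$ for all $l\ne j$. There the gauge transformation with phase $\prod_{l\ne j}e^{-i\vartheta_l}$ takes $v$ to the single vortex at $z_j$, up to $O(e^{-R/4})$ in $C^1$. If $\xi$ is normal, the inner products of the transformed $\Theta_j\xi$ with the translation modes of that vortex are $O(e^{-R/4}\|\xi\|_2)$. So (V2) gives
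\[
  Q_v(\Theta_j\xi)\ge c\|\Theta_j\xi\|_2^2-Ce^{-R/4}\|\xi\|^2 .
\]
Summing over $j$, we obtain $Q_v(\xi)\ge c\|\xi\|_2^2-CR^{-2}\|\xi\|^2$. Add a small multiple of (\ref{gar}). Since $Q_v(\xi)=\lan L\xi,\xi\ran$ for normal $\xi$, the first claim follows.

For the second, note that $|\psi_z|\ge\frac12$ outside a set of area $O(1)$. Therefore
\[
  \|\theta\|_2^2\les\|\psi_z\theta\|_2^2+\|\theta\|_4^2\les\|\psi_z\theta\|_2^2+\|\theta\|_2\|\nabla\theta\|_2 ,
\]
so $\lan\theta,K\theta\ran\ge c\|\theta\|_{H^1}^2$. This is the case $s=-1$. The case $s=0$ follows from $\Delta\theta=|\psi_z|^2\theta-K\theta$, and the case $s=-2$ follows by duality. $\Box$

\section{Appendices}

\subsection{Appendix 1: The ordinary Sobolev norm}\label{sec:ord}

Put $M(\chi)=1+\|\nabla\chi\|_{L^4+L^\infty}$. Each of the norms $\|\xi\|_\chi$ and $\|\xi\|_{H^1}$ is at most $CM(\chi)$ times the other. A similar dependence on the gauge appears in \cite{z}.

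\begin{prop}
Suppose that $M(\chi_0)\le M_0$ and, for (\ref{mh}), that $\|\rho\|_2\le M_0\sqrt\e$. Then Theorems~\ref{thm:gf} and~\ref{thm:mh} and Corollary~\ref{cor} hold with the ordinary $H^1$ norm in the hypotheses and conclusions. The constants now depend on $M_0$, and $\Lambda(t)=\e\ell^{1/2}e^{C\sqrt\e\,t}$.
\end{prop}

\noindent{\bf Proof:}
The covariant hypotheses hold after $\e$ is multiplied by a constant. By (\ref{mod1}), (\ref{mod2}) and (\ref{prod}), the norm of $(1-\Delta)\omega$ in $L^2+L^{4/3}$ is $\les\|\rho\|_2+\|\dot u\|_2$. Sobolev embedding gives the same bound for $\|\nabla\omega\|_4$, and hence for $\|\dot v_A\|_4$. So
\[
  M(\chi(t))\les1+\int_0^t(\|\rho\|_2+\|\dot u\|_2)\,ds .
\]
For (\ref{mh}) this is $O(1+\sqrt\e\,t)$, which is absorbed by the exponential in $\Lambda$.

For (\ref{gf}) it is $O((1+\e t)^{1/2})$, since $\int_0^\infty\|\dot u\|_2^2\,dt\les\e$. By (\ref{diss}), which also bounds the correction $\theta$, it suffices to show that $\delta_{z(t)}\les\delta(1+\e t)^{-1/2}$. We first claim that
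\begin{equation}\label{lowW}
  -\Phi'(r)\ge cw(r)\ \text{ for large }r,\qquad|\nabla W|\ge cw(R).
\end{equation}
Write $-\Phi'(r)=-\int\p_1B(re_1-x)\,\nu(x)\,dx$ and recall that $B'=-|I|$. The disc $|x|<r$ contributes with a positive sign, the unit disc contributes at least $cw(r)$, and the exterior contributes $O(e^{-\mu r})$. This proves the first bound.

For the second, let $z_1$ belong to a closest pair. Consider the cluster of centres joined to $z_1$ by steps of length at most $2R$. Move each centre $z_j$ of the cluster with the bounded velocity $(z_j-z_1)/R$, and keep the others fixed. Distances within the cluster grow at a rate of at least $1$, and all other distances which change exceed $2R$. By (\ref{pair}), $W$ decreases at a rate of at least $cw(R)$.

Now let $e(t)=\E(u)-m\E(u^{(1)})$. By (\ref{lowW}), (\ref{force}) and (\ref{low}),
\[
  w(R)+\|\xi\|^2\les\|\dot u\|_2+\|\dot u\|_2^2+\delta_z^2 .
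\]
The last term can be absorbed. Since $e\le1$, (\ref{excess}) then gives $e\les\|\dot u\|_2$. Hence $\dot e\le-ce^2$, and $w(R)\les e\les\e/(1+\e t)$. This implies the required bound on $\delta_z$. $\Box$

\subsection{Appendix 2: Three examples}\label{sec:ex}

We justify Remark~\ref{rem}. The data below are smooth, and we take the solutions given by the existence theory \cite{ds,bm}. Constants may depend on those in the statement being disproved.

The statements in \cite{gs2} allow any path, so we need to compare paths. Suppose that $u$ is within a small distance $\beta$ of both $v_{z,\chi}$ and $v_{z',\chi'}$, in either norm, and that $R(z)$ is large. Then the two magnetic fields $\sum_jB(\cdot-z_j)$ and $\sum_jB(\cdot-z_j')$ differ by $O(\beta)$ in $L^2$. Since $B$ is a positive, radially decreasing bump, after relabelling we have
\begin{equation}\label{uniq}
  |z-z'|\les\beta .
\end{equation}

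\medskip
\noindent{\bf (a) The Lorentz force.}
Let $w(R_0)\le\e^2$, $u(0)=v_{z_0,\chi_0}$ and $\dot u(0)=G_{u(0)}\zeta_0$. Take $\zeta_0$ to be $\sqrt\e$ times a fixed small bump function, supported strictly to one side of the first centre. Our path starts at $(z_0,\chi_0,0,\zeta_0)$, and $|F(0)|\asymp\e$ by (\ref{F}).

Fix a small $s>0$, and let $t\le s/\sqrt\e$. Theorem~\ref{thm:mh} gives $|z-z_0|\les s$ and $|p|+\|\zeta-\zeta_0\|_{H^1}\les s\sqrt\e$. Hence $F=F(0)+O(s\e)$ and $\nabla W=O(\e^2)$. Integrating (\ref{mh2}) twice, we get
\[
  \gamma(z-z_0)=\tfrac12t^2F(0)+O(s^3)+o(1)\qquad(\e\to0).
\]
So $|z-z_0|\ge cs^2$ at $t=s/\sqrt\e$.

Suppose that a path $\sigma'$ satisfied the conclusions of \cite[Theorem 2]{gs2} with $\alpha=\e^{1/4}$. At $t=0$ we would have $\|T'p'+G_{v'}(\zeta'-\zeta_0)\|_2=o(\sqrt\e)$, and so $p'(0)=o(\sqrt\e)$ by Lemma~\ref{lem:app}. The law without $F$ would then give $z'-z_0=o(1)$ up to time $s/\sqrt\e$. This contradicts (\ref{uniq}).

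\medskip
\noindent{\bf (b) The logarithm.}
In (\ref{gf}) let $m=2$, $u(0)=v_{z_0,\chi_0}$ and $w(R_0)\asymp\e$. For $t\le1/\e$ the centres move by $O(1)$. So $w(R)\asymp\e$, $R\asymp\ell$, and the direction $n=(z_1-z_2)/R$ equals $n(0)+O(1/\ell)$. Here $W$ is a function of $R$ alone, and $V=-W'/\gamma\asymp\e$ by (\ref{pair}) and (\ref{lowW}). By Theorem~\ref{thm:gf}, $\dot z_1$ and $-\dot z_2$ both equal $Vn+O(\e^2\ell)$.

Split $D$ into $2\times2$ blocks. Then $|D_{11}-\gamma|\les\|w_1w_2\|_2\les\e\ell^{1/4}$, while
\[
  n\cdot D_{12}n=\int\big\{B_1B_2+(I_1\cdot n)(I_2\cdot n)+f_1f_2\,\p_nf_1\,\p_nf_2\big\}.
\]
The second term is nonnegative, because $(x-z_1)^\perp\cdot n=(x-z_2)^\perp\cdot n$. The third contributes $o(\e)$. On an $R/2\times\sqrt R$ rectangle centred between the vortices, $B_1B_2\ge ce^{-R}/R$. Hence $n\cdot D_{12}n\ge cR^{1/2}e^{-R}\asymp\e\ell$. (Velocity-dependent interactions of this kind were computed at $\lambda=1/2$ by Manton and Speight \cite{ms}.)

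The law with $D$ gives $\gamma\dot z_1+\nabla_{z_1}W=VD_{12}n+O(\e^2\ell^{1/2})$. Therefore
\[
  \int_0^{1/\e}\big(\gamma\dot z_1+\nabla_{z_1}W(z)\big)\cdot n(0)\,dt\ge c\,\e\ell .
\]
Consider any other path which approximates $u$ to within $O(\e\ell^{1/4})$. By (\ref{uniq}) and Lemma~\ref{lem:W}, the corresponding integral differs from this one by $O(\e\ell^{1/4})$. So no such path satisfies $|\gamma\dot z+\nabla W|=o(\e^2\ell)$.

\medskip
\noindent{\bf (c) The norm.}
Fix $\e$, $z_0$ and $\chi_0$. Let $\Omega$ be a unit disc at a large distance $d$ from the centres, and let $\varphi$ be a fixed small real bump function translated into $\Omega$. For (\ref{gf}) take $u(0)=v_{z_0,\chi_0}+(0,\varphi e_1)$. For (\ref{mh}) take $u(0)=v_{z_0,\chi_0}$ and $\dot u(0)=(\varphi\psi(0),0)$. On $\Omega$, the derivative $\p_t|\psi|$ at $t=0$ is then $-\varphi^2+O(e^{-d})$ or $\varphi+O(e^{-d})$, respectively.

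Let $\theta\in C_c^\infty$ equal $x_1$ on $\Omega$, and let $u^k=(\psi^k,A^k)$ be the gauge transform of $u$ by $k\theta$. Each $u^k$ satisfies the hypotheses in the ordinary norm, with $\chi_0+k\theta$ in place of $\chi_0$. Suppose that the conclusions held in that norm for all $k$, with configurations $(\psi',A')$ depending on $k$. The right side of
\[
  iA^k(\psi^k-\psi')=\nabla(\psi^k-\psi')-\nabla_{A^k}\psi^k+\nabla_{A'}\psi'-i(A^k-A')\psi'
\]
would be bounded in $L^2$ uniformly in $k$. Since $A^k=A+ke_1$ on $\Omega$, we would get $\||\psi|-|\psi'|\|_{L^2(\Omega)}=O(1/k)$ for small $t$.

The centres of $\psi'$ start near $z_0$ and have bounded speed, so $\p_t|\psi'|=O(e^{-d})$ on $\Omega$. Letting $k\to\infty$ gives $\||\psi(t)|-|\psi(0)|\|_{L^2(\Omega)}\les te^{-d}$. For large $d$ this contradicts the value of $\p_t|\psi|$ at $t=0$.

\begin{thebibliography}{99}

\bibitem{bc} M.S. Berger, Y.Y. Chen, Symmetric vortices for the Ginzburg-Landau equations of superconductivity and the nonlinear desingularization phenomenon. J. Funct. Anal. 82 (1989), 259--295.

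\bibitem{bm} J. Burzlaff, V. Moncrief, The global existence of time-dependent vortex solutions. J. Math. Phys. 26 (1985), 1368--1372.

\bibitem{ds} S. Demoulini, D. Stuart, Gradient flow of the superconducting Ginzburg-Landau functional on the plane. Comm. Anal. Geom. 5 (1997), 121--198.

\bibitem{gj} A. Geevechi, R.L. Jerrard, Adiabatic approximation of Abelian Higgs models. arXiv:2512.12525.

\bibitem{g} S. Gustafson, Dynamic stability of magnetic vortices. Nonlinearity 15 (2002), 1717--1728.

\bibitem{gs1} S. Gustafson, I.M. Sigal, The stability of magnetic vortices. Comm. Math. Phys. 212 (2000), 257--275; arXiv:math/9904158.

\bibitem{gs2} S. Gustafson, I.M. Sigal, Effective dynamics of magnetic vortices. Adv. Math. 199 (2006), 448--498; arXiv:math/0312438.

\bibitem{jt} A. Jaffe, C. Taubes, {\it Vortices and Monopoles}. Birkh\"auser, 1980.

\bibitem{jkl} J. Jendrej, M. Kowalczyk, A. Lawrie, Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line. arXiv:1911.02064.

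\bibitem{l} J. L\"uhrmann, J.M. Palacios, F. Pusateri, W. Schlag, S. Shahshahani, Asymptotic stability of the degree-one vortex in the abelian Yang-Mills-Higgs model. arXiv:2608.10610.

\bibitem{m} N.S. Manton, A remark on the scattering of BPS monopoles. Phys. Lett. B 110 (1982), 54--56.

\bibitem{ms} N.S. Manton, J.M. Speight, Asymptotic interactions of critically coupled vortices. arXiv:hep-th/0205307.

\bibitem{or} F. Otto, M.G. Reznikoff, Slow motion of gradient flows. J. Differential Equations 237 (2007), 372--420.

\bibitem{p} B. Plohr, The behavior at infinity of isotropic vortices and monopoles. J. Math. Phys. 22 (1981), 2184--2190.

\bibitem{ss} I.M. Sigal, Y. Strauss, Effective dynamics of a magnetic vortex in a local potential. J. Nonlinear Sci. 16 (2006); mp\_arc 04-401.

\bibitem{s} D. Stuart, Dynamics of Abelian Higgs vortices in the near Bogomolny regime. Comm. Math. Phys. 159 (1994), 51--91.

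\bibitem{t} F. Ting, Effective dynamics of multi-vortices in an external potential for the Ginzburg-Landau gradient flow. Nonlinearity 23 (2010), 179--210.

\bibitem{z} J. Zhao, Convergence of the self-dual abelian Higgs gradient flow. arXiv:2603.24900.

\end{thebibliography}

\end{document}
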